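\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Two weight vector-valued variational estimates for ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We characterize the pairs of measures for which the $r$-variation of ergodic averages on $\R^d$ is bounded from $L^p(\ell^q,\sigma)$ to $L^p(\ell^q,w)$, for all $1<p,q<\infty$ and $r>2$.
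We also prove the weak type $(1,1)$ Fefferman--Stein inequality for this operator with an arbitrary weight.
Both results come from a pointwise sparse bound adapted to $\sigma$, in whose proof a packing lemma for convex sets replaces the small boundary property of balls.
\end{abstract}
\maketitle

\section{Introduction}
For a locally finite complex measure $\nu$ on $\R^d$, $d\geq1$, consider the ergodic averages
\[
A_t\nu(x)=\frac{\nu(B(x,t))}{|B(x,t)|}
\]
over closed Euclidean balls. A function $f$ is identified with the measure $f\dif x$.
For $2<r<\infty$ put
\[
\|a_t\|_{V^r_{t\in I}}:=\sup_{t\in I}|a_t|+\sup_{t_0<\dots<t_J\in I}\Big(\sum_{j=1}^J|a_{t_j}-a_{t_{j-1}}|^r\Big)^{1/r},
\qquad
\cV\nu(x):=\|A_t\nu(x)\|_{V^r_{t>0}}.
\]
The unweighted theory of $\cV$ goes back to Bourgain \cite{Bou89} and was completed in \cite{JKRW98,JRW03,JSW08}.
Krause and Zorin-Kranich \cite[Theorem 1.5]{KZ18} showed that, for $1<p,q<\infty$, the operator $\cV$ is bounded on $L^p(\ell^q,w)$ if $w\in A_p$ and maps $L^1(\ell^q,w)$ to $L^{1,\infty}(\ell^q,w)$ if $w\in A_1$, with norms $O(\frac r{r-2})$.
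Related weighted and lattice-valued results appear in \cite{MTX17,HM17}, and sparse domination was brought into the subject in \cite{HLP13,dFZ16}.
The strongest earlier two weight estimates that we know of are those of \cite[Theorem 1.3 and Corollary 1.4]{ZK20}. For scalar $f$ they read
\begin{align*}
\|\cV(f\sigma)\|_{L^p(w)}&\lesssim [w,\sigma]_{A_p}^{1/p}\big([w]_{A_\infty}^{1/p'}+[\sigma]_{A_\infty}^{1/p}\big)\|f\|_{L^p(\sigma)},\\
\|\cV f\|_{L^{1,\infty}(w)}&\lesssim \int|f|\,M_{L\log\log L(\log\log\log L)^\alpha}w\dif x,\qquad\alpha>1.
\end{align*}
We replace these sufficient conditions on the weights by necessary and sufficient ones, in the whole range of exponents.

From now on $\sigma$ and $w$ are arbitrary positive Radon measures on $\R^d$.
They need not be doubling or absolutely continuous.
Cubes are half-open and parallel to the axes, and $\ell(Q)$ is the side length of $Q$.
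We write $\av f_Q=\av f^\sigma_Q=\sigma(Q)^{-1}\int_Qf\dif\sigma$, and all quotients by $\sigma(Q)$ are set to zero if $\sigma(Q)=0$.
For a sequence-valued function $f=(f_i)_i$ we abbreviate $|f|=\|f_i\|_{\ell^q_i}$.
Let
\[
s:=\min(q,r),\qquad \Lambda:=\Big(\frac r{r-2}\Big)^{1/r},\qquad \tau_Q:=1_Q\cV(1_Q\sigma).
\]
A finite subcollection $\cF$ of a dyadic grid is \emph{$\sigma$-sparse} if for every $F\in\cF$ the set
\[
E(F):=F\setminus\bigcup\{F'\in\cF:F'\subsetneq F\}
\]
satisfies $\sigma(E(F))\geq\sigma(F)/2$.
Our first result controls the variation of $f\sigma$ by that of $\sigma$.

\begin{theorem}\label{thm:sparse}
There are dyadic grids $\cD^0,\dots,\cD^{2d}$ with the following property.
Let $2<r<\infty$, $1<q<\infty$, and $|f|\in L^1_{\mathrm{loc}}(\sigma)$.
Then there are $\sigma$-sparse collections $\cF^\alpha_n\subset\cD^\alpha$ such that, at every point $x\in\R^d$,
\[
\|\cV(f_i\sigma)(x)\|_{\ell^q_i}\lesssim_{d,q}\Lambda\liminf_{n\to\infty}\sum_{\alpha=0}^{2d}\Big(\sum_{F\in\cF^\alpha_n}\av{|f|}_F^s\,\tau_F(x)^s\Big)^{1/s}.
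\]
\end{theorem}

For $1<p<\infty$ let $\fN$ be the best constant in
\begin{equation}\label{eq:N}
\|\cV(f_i\sigma)\|_{L^p(\ell^q_i,w)}\leq\fN\|f_i\|_{L^p(\ell^q_i,\sigma)}.
\end{equation}
As usual, an estimate from $L^p(v)$ to $L^p(w)$ corresponds to $\sigma=v^{1-p'}\dif x$.
Let $\fT$ be the best constant in the testing condition
\begin{equation}\label{eq:T}
\int_Q\cV(1_Q\sigma)^p\dif w\leq\fT^p\sigma(Q)\quad\text{for all cubes }Q.
\end{equation}
If $p>s$, define $u$ by $1/u=1/s-1/p$ and let $\fT^*$ be the best constant in
\begin{equation}\label{eq:T*}
\Big\|\sup_{Q}1_Q\Big(\frac1{\sigma(Q)}\int_Q\cV(1_Q\sigma)^s\dif w\Big)^{1/s}\Big\|_{L^u(\sigma)}\leq\fT^*w(R)^{1/u}\quad\text{for all cubes }R,
\end{equation}
where $Q$ runs over $R$ and its dyadic subcubes.

\begin{theorem}\label{thm:main}
Let $2<r<\infty$ and $1<q<\infty$, and let $\sigma,w$ be Radon measures on $\R^d$.
\begin{enumerate}
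\item\label{it:strong} For $1<p<\infty$ we have
\[
\fN\approx_{d,p,q,r}\begin{cases}\fT&\text{if }p\leq s,\\ \fT+\fT^*&\text{if }p>s.\end{cases}
\]
The constant in the upper bound for $\fN$ is $O_{d,p,q}(\Lambda)$.
The scalar-valued inequality is characterized by the same conditions with $s=r$.
\item\label{it:weak} With $Mw(x)=\sup_{Q\ni x}w(Q)/|Q|$ we have
\[
\|\cV f_i\|_{L^{1,\infty}(\ell^q_i,w)}\lesssim_{d,q}\Lambda\int|f|\,Mw\dif x.
\]
\end{enumerate}
\end{theorem}

Part~\ref{it:strong} is a variational form of Sawyer's theorem on the maximal function \cite{Saw82}.
Its two most natural simplifications are false: one can neither omit \eqref{eq:T*} for any $p>s$, nor replace $\cV$ in \eqref{eq:T} by the maximal function (Appendix~\ref{sec:examples}).
Earlier characterizations of this kind concern square functions on $L^2$ \cite{NTV99,LL14} and positive dyadic operators \cite{LSU09,Scu10}.

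Part~\ref{it:weak} extends the inequalities of Fefferman and Stein \cite{FS71} and P\'erez \cite{Per00} from the maximal function to the variation.
Since $\cV f\gtrsim Mf$ for $f\geq0$, it shows that $\cV$ maps $L^1(\ell^q,v)$ to $L^{1,\infty}(\ell^q,w)$ exactly when $Mw\lesssim v$ almost everywhere.
For $v=w\in A_1$ the bound is linear in $[w]_{A_1}$.

In both parts the constant is $O((r-2)^{-1/2})$ as $r\to2$.
This rate is known for martingales \cite{ZK24}, and we do not claim that it is optimal.
The BMO estimate of \cite{KZ18} involves no weight and is not revisited here.

The main difficulty is the sharp cutoff in $A_t$.
The proofs in \cite{JRW03,KZ18,ZK20} use that a thin neighborhood of a sphere has small measure, which is false for general $\sigma$.
Our substitute is Lemma~\ref{lem:packing}.
That a measure cannot concentrate near the boundaries of balls at too many scales is also the idea behind Hochman's ratio ergodic theorem \cite{Hoc10}.

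We will use the following elementary facts.
If $I$ is split into consecutive pieces $I_n$, then
\begin{equation}\label{eq:split}
\|a\|_{V^r_I}\leq4\Big(\sum_n\|a\|_{V^r_{I_n}}^r\Big)^{1/r}.
\end{equation}
Products satisfy
\begin{equation}\label{eq:product}
\|aa'\|_{V^r}\leq\|a\|_{V^r}\sup|a'|+\|a'\|_{V^r}\sup|a|.
\end{equation}
If $\cF$ is $\sigma$-sparse, $1<p<\infty$, and $a_F\geq0$, then
\begin{equation}\label{eq:carleson}
\sum_{F\in\cF}\av{|f|}_F^p\sigma(F)\leq2(p')^p\int|f|^p\dif\sigma,
\qquad
\Big\|\sum_{F\in\cF}a_F1_F\Big\|_{L^p(\sigma)}^p\lesssim_p\sum_{F\in\cF}a_F^p\sigma(F).
\end{equation}
The first of these follows from Doob's inequality, and the second is its dual.

\section{A packing lemma}
Fix a dyadic grid $\cD$.
Let $\eta=1/(4d+2)$, and let $b$ be the least integer with $2^b\geq6\sqrt d/\eta$.
To a cube $R$ we attach the interval of radii
\[
I_R:=[\eta\ell(R)/2,\eta\ell(R)).
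\]
For $Q\in\cD$ let $\hat Q\in\cD$ be its ancestor with side length $2^b\ell(Q)$, and for $v\in\Z^d$ let $Q_v:=Q+\ell(Q)v\in\cD$.
By the choice of $b$,
\begin{equation}\label{eq:5Q}
5Q\subset B(y,t)\quad\text{for all }y\in Q,\ t\in I_{\hat Q}.
\end{equation}
A set $B$ \emph{cuts} a cube if that cube meets both $B$ and its complement.
The cubes that are cut by a ball overlap infinitely often, but suitable translates of them do not.

\begin{lemma}\label{lem:packing}
Let $Q\in\cD$ and $v\in\Z^d$ with $Q_v\subset\hat Q$, and let $B\supset5Q$ be convex.
Let $\mathcal W$ consist of all $P\in\cD$ such that $P_v\subset Q_v$ and $B$ cuts $P_v$.
Then
\[
\sum_{P\in\mathcal W}1_P\leq(b+1)1_{\hat Q}.
\]
\end{lemma}
\begin{proof}
In this proof distances are measured in the $\ell^\infty$ norm.
Let $P\in\mathcal W$.
Every point of $P$ has the form $z-\ell(P)v$ with $z\in P_v$.
It therefore lies on the segment from $z\in Q_v$ to $z-\ell(Q)v\in Q$, and hence $P\subset\hat Q$.

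Now pick $z\in P_v\cap B$.
The homothety with center $z$ and ratio $\ell(P)/\ell(Q)\leq1$ maps $B$ into itself, and it sends $z-\ell(Q)v\in Q$ to $z-\ell(P)v\in P$.
The $2\ell(Q)$-neighborhood of the first point lies in $5Q\subset B$.
So the $2\ell(P)$-neighborhood of the second point lies in $B$.
On the other hand, $P_v\not\subset B$ and $|v|_\infty\leq2^b-1$.
It follows that
\[
\ell(P)\leq\operatorname{dist}(x,\R^d\setminus B)\leq2^b\ell(P)\quad\text{for all }x\in P.
\]
For a given $x$ this leaves at most $b+1$ values of $\ell(P)$.
\end{proof}

\section{The jump inequality}
In this section $f$ is scalar-valued and implied constants depend only on $d$.
Let $N_\lambda(a)$ be the supremum, over all $t_0<\dots<t_J$, of the number of $j\in\{0,\dots,J\}$ with $|a_{t_j}-a_{t_{j-1}}|>\lambda$, where $a_{t_{-1}}:=0$.
The layer cake formula gives
\begin{equation}\label{eq:layer}
\|a\|_{V^r}^r\leq2^r\int_0^{2\sup|a|}r\lambda^{r-1}N_\lambda(a)\dif\lambda.
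\end{equation}
The martingale jump inequality \cite{PX88,Bou89} holds for every filtration.
Together with Doob's inequality for the term $j=0$ it yields
\begin{equation}\label{eq:mart}
\lambda^2\int N_\lambda(\av f_R:x\in R\in\cD)\dif\sigma(x)\lesssim\|f\|_{L^2(\sigma)}^2,
\end{equation}
where the cubes are ordered by inclusion.
We need a similar bound for
\[
D_{R,t}f(y):=\frac1{\sigma(R)}\int_{R\cap B(y,t)}(f-\av f_R)\dif\sigma,\qquad t\in I_R.
\]

\begin{proposition}\label{prop:jump}
For every $\lambda>0$ we have
\[
\lambda^2\sum_{Q\in\cD}\sigma(Q)\sup_{y\in Q}N_\lambda(D_{\hat Q,t}f(y):t\in I_{\hat Q})\lesssim\|f\|_{L^2(\sigma)}^2.
\]
\end{proposition}
The proof is a $TT^*$ argument. Jump inequalities for other operators are obtained by duality in \cite{LMWW26}.
\begin{proof}
All norms and inner products refer to $\sigma$.
For $U\in\cD$ let $\Pi_Uf=1_U(f-\av f_U)$.
These are orthogonal projections, and $\Pi_{U'}\Pi_U=\Pi_{U'}$ if $U'\subset U$.
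With $R=\hat Q$ write
\[
1_R(f-\av f_R)=d_R+\sum_{v:Q_v\subset R}\Pi_{Q_v}f,
\qquad
d_R:=\sum_{U:\hat U=R}(\av f_U-\av f_R)1_U.
\]
Only $O(1)$ vectors $v$ occur here, and a $\lambda$-jump of the sum is a $\lambda/(2^{bd}+1)$-jump of one of the summands.
So we may treat $d_R$ and each $v$ separately.

The absolute values of the increments of $t\mapsto\sigma(R)^{-1}\int_{B(y,t)}d_R\dif\sigma$ add up to at most $\av{|d_R|}_R$.
If $m$ of them exceed $\lambda$, then $\lambda^2m\leq(\lambda m)^2\leq\av{|d_R|^2}_R$.
These terms therefore contribute at most $\sum_R\|d_R\|_2^2\leq b\|f\|_2^2$, by orthogonality of martingale differences.

Now fix $v$ and finitely many cubes $Q$ with $\sigma(Q)>0$ and $Q_v\subset\hat Q$.
For each of them fix nested balls $B_{Q,0}\subset\dots\subset B_{Q,J(Q)}$ that contain $5Q$, and put $B_{Q,-1}=\emptyset$.
Let $\mathcal J_Q$ be the set of $j$ with
\[
\Big|\int_{B_{Q,j}\setminus B_{Q,j-1}}\Pi_{Q_v}f\dif\sigma\Big|>\lambda\sigma(\hat Q).
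\]
In view of \eqref{eq:5Q} it is enough to show that $Z:=\sum_Q\sigma(Q)\#\mathcal J_Q$ satisfies $\lambda^2Z\lesssim\|f\|_2^2$.
Define
\[
g_Q:=\frac{1_{Q_v}}{\sigma(\hat Q)}\sum_{j\in\mathcal J_Q}\epsilon_{Q,j}1_{B_{Q,j}\setminus B_{Q,j-1}},
\qquad
G:=\sum_Q\sigma(Q)\Pi_{Q_v}g_Q,
\]
where the unimodular constants $\epsilon_{Q,j}$ are chosen so that $\lambda Z\leq\langle f,G\rangle$.
We have $\|g_Q\|_1\leq1$ and $\|g_Q\|_\infty\leq1/\sigma(\hat Q)$.
Hence for $P_v\subset Q_v$
\[
|\langle\Pi_{Q_v}g_Q,\Pi_{P_v}g_P\rangle|=|\langle\Pi_{P_v}g_Q,g_P\rangle|\leq2/\sigma(\hat Q).
\]
This inner product vanishes if $g_Q$ is constant on $P_v$.
That is the case unless $P_v$ is cut by one of the at most $2\#\mathcal J_Q$ balls that appear in $g_Q$.
Applying Lemma~\ref{lem:packing} to each of these balls, and using that dyadic cubes are nested or disjoint, we get
\[
\|G\|_2^2\leq2\sum_Q\sigma(Q)\cdot\frac2{\sigma(\hat Q)}\cdot2\#\mathcal J_Q\cdot(b+1)\sigma(\hat Q)=8(b+1)Z.
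\]
Thus $\lambda Z\lesssim\|f\|_2Z^{1/2}$.
\end{proof}

For $x\in R\in\cD$ let $Q\ni x$ be the cube with $\hat Q=R$, and set
\[
S_Rf(x):=\sup_{y\in Q}\|D_{R,t}f(y)\|_{V^r_{t\in I_R}}.
\]
Bounding the $r$-variation by the $1$-variation shows that
\begin{equation}\label{eq:S-trivial}
S_Rf\leq4\av{|f|}_R.
\end{equation}
For a finite collection $\cA\subset\cD$ of cubes of positive measure let
\[
\Omega_\cA f(x):=\|\av f_R\|_{V^r_{x\in R\in\cA}}+\Big(\sum_{x\in R\in\cA}S_Rf(x)^r\Big)^{1/r}.
\]
A superscript will indicate the underlying measure when needed.
Inserting \eqref{eq:mart} and Proposition~\ref{prop:jump} into \eqref{eq:layer} leads to the integral $\int_0^4r\lambda^{r-3}\dif\lambda=4^{r-2}\Lambda^r$, and so to the following bound.
\begin{corollary}\label{cor:bounded}
If $|f|\leq1$, then $\int(\Omega_\cA f)^r\dif\sigma\leq(C_d\Lambda)^r\|f\|_{L^2(\sigma)}^2$.
\end{corollary}

\section{Sparse domination}
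Given finitely many disjoint top cubes in $\cD$ and $n\in\Z$, the collection $\cA$ of all their dyadic subcubes $R$ with $\ell(R)\geq2^{-n}$ and $\sigma(R)>0$ will be called a \emph{forest}.
Suppose that $\cF\subset\cA$ contains the maximal cubes of $\cA$.
The \emph{corona} $\cC_F$ of $F\in\cF$ consists of those $R\in\cA$ for which $F$ is the smallest member of $\cF$ containing $R$.
The \emph{children} of $F$ are the maximal members of $\cF$ strictly contained in $F$.

\begin{lemma}\label{lem:stopping}
Let $1<q<\infty$ and $|f|\in L^1_{\mathrm{loc}}(\sigma)$.
Every forest $\cA$ has a $\sigma$-sparse subcollection $\cF$, containing its maximal cubes, such that
\[
\|\Omega_{\cC_F}f_i(x)\|_{\ell^q_i}\lesssim_{d,q}\Lambda\av{|f|}_F\quad\text{for all }F\in\cF\text{ and all }x\in F.
\]
\end{lemma}
The stopping time is modeled on Lacey's \cite{Lac17}.
The weak type estimate that it requires will come from a change of measure, which is available because Corollary~\ref{cor:bounded} is uniform in $\sigma$.
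\begin{proof}
We run the argument twice, first for scalar $f$ and then in general.
In the second run we may use that, for every Radon measure $\rho$, every forest $\cA'$ for $\rho$, and every scalar $g$,
\begin{equation}\label{eq:Lq}
\|\Omega^\rho_{\cA'}g\|_{L^q(\rho)}\lesssim\Lambda\|g\|_{L^q(\rho)}.
\end{equation}
Indeed, the scalar case and \eqref{eq:split} give $\Omega^\rho_{\cA'}g\lesssim\Lambda\sum_F\av{|g|}^\rho_F1_F$, and \eqref{eq:carleson} applies.

It suffices to select the children of a given cube $F$ and iterate.
If $\av{|f|}_F=0$, then we select none.
Otherwise normalize $\av{|f|}_F=1$ and put $\cA'=\{R\in\cA:R\subset F\}$.
Let
\[
\rho:=(1+|f|)1_F\sigma,\qquad g_i:=\frac{f_i}{1+|f|},\qquad h:=\frac1{1+|f|}.
\]
Then $\rho(F)=2\sigma(F)$, $|g|\leq1$, $0\leq h\leq1$, and $\cA'$ is a forest for $\rho$.
On each $R\in\cA'$ we have
\[
\av{f_i}^\sigma_R=\frac{\av{g_i}^\rho_R}{\av h^\rho_R},
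\qquad
(f_i-\av{f_i}^\sigma_R)\sigma=\big((g_i-\av{g_i}^\rho_R)-\av{f_i}^\sigma_R(h-\av h^\rho_R)\big)\rho.
\]
Let $X_0$ be the union of the cubes $R\in\cA'$ with $\av{|f|}^\sigma_R>8$, so that $\sigma(X_0)\leq\sigma(F)/8$.
If $x\in R\setminus X_0$, then $\av h_R^\rho=\sigma(R)/\rho(R)\in[1/9,1]$.
Hence the two identities and \eqref{eq:product} give
\[
\Omega^\sigma_{\cA'}f_i\lesssim\Omega^\rho_{\cA'}g_i+M^\rho g_i\cdot\Omega^\rho_{\cA'}h\quad\text{on }F\setminus X_0,
\]
where $M^\rho$ is the dyadic maximal operator for $\rho$.

Each of the three functions
\[
\Lambda^{-1}\Omega^\rho_{\cA'}h,\qquad\|M^\rho g_i\|_{\ell^q_i},\qquad\Lambda^{-1}\|\Omega^\rho_{\cA'}g_i\|_{\ell^q_i}
\]
has $\rho$-average $O(1)$ over $F$.
For the first this follows from Corollary~\ref{cor:bounded}, and for the second from Doob's inequality in $L^q(\rho)$ and Fubini's theorem.
For the third it follows from Corollary~\ref{cor:bounded} in the scalar case, and from \eqref{eq:Lq} and Fubini's theorem in general.
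Since $\sigma\leq\rho$ on $F$, Chebyshev's inequality shows that for large $C=C(d,q)$ the set
\[
X:=X_0\cup\{x\in F:\|\Omega^\sigma_{\cA'}f_i(x)\|_{\ell^q_i}>C\Lambda\}
\]
satisfies $\sigma(X)\leq\sigma(F)/2$.
We take as children of $F$ the maximal cubes of $\cA'$ contained in $X$.

Let $x\in F$, let $R$ be the smallest cube of $\cC_F$ containing $x$, and pick $z\in R\setminus X$.
Every $R'\in\cC_F$ that contains $x$ also contains $z$, and $S_{R'}f_i(x)=S_{R'}f_i(z)$ if $\ell(R')\geq2^b\ell(R)$.
For each of the at most $b$ remaining cubes, \eqref{eq:S-trivial} and Minkowski's inequality give $\|S_{R'}f_i(x)\|_{\ell^q_i}\leq4\av{|f|}_{R'}\leq32$.
Therefore
\[
\|\Omega_{\cC_F}f_i(x)\|_{\ell^q_i}\leq\|\Omega_{\cA'}f_i(z)\|_{\ell^q_i}+32b\lesssim\Lambda.\qedhere
\]
\end{proof}

For $\cA\subset\cD$ let $I_\cA(x)$ be the set of radii $t$ such that $t\in I_R$ and $B(x,t)\subset R$ for some $R\in\cA$, and put $\cV_\cA\nu(x):=\|A_t\nu(x)\|_{V^r_{t\in I_\cA(x)}}$.
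With a corona $\cC_F$ we associate the functions
\[
m_F(x):=\max_{x\in R\in\cC_F}\frac{\sigma(R)}{|R|},\qquad\theta_F:=\cV_{\cC_F}\sigma+m_F,
\]
both understood to vanish outside $F$.
All balls and cubes involved here lie in $F$, so
\begin{equation}\label{eq:theta-tau}
\theta_F\lesssim\tau_F.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We will prove the stronger estimate
\begin{equation}\label{eq:sparse}
\|\cV(f_i\sigma)\|_{\ell^q_i}\lesssim\Lambda\liminf_{n\to\infty}\sum_{\alpha=0}^{2d}\Big(\sum_{F\in\cF^\alpha_n}\av{|f|}_F^s\theta_F^s\Big)^{1/s}.
\end{equation}
Let $\cD^\alpha$ consist of the cubes
\[
2^k\Big([0,1)^d+m+\frac{\alpha_k}{2d+1}(1,\dots,1)\Big),\qquad k\in\Z,\ m\in\Z^d,
\]
where $\alpha_k\equiv2^{-k}\alpha$ modulo $2d+1$.
This is a dyadic grid because $2\alpha_{k+1}\equiv\alpha_k$.
For fixed $k$ the residues $\alpha_k$ are distinct.
So a ball of radius less than $\eta2^k$ meets the boundary of a cube of side length $2^k$ for at most $d$ values of $\alpha$, one for each coordinate.
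Consequently, for every $x$, any \emph{two} radii belong to a common set $I_{\cD^\alpha}(x)$.
Sorting the increments in the variation norm according to $\alpha$ we obtain $\cV\leq\sum_\alpha\cV_{\cD^\alpha}$.

Fix $\alpha$ and an increasing sequence of forests $\cA_n$ that exhausts the cubes of positive measure in $\cD^\alpha$.
The radii attached to cubes of measure zero form an initial piece of $I_{\cD^\alpha}(x)$ on which $A_t(f_i\sigma)(x)=0$.
Thus $\cV_{\cD^\alpha}(f_i\sigma)\leq4\lim_n\cV_{\cA_n}(f_i\sigma)$ by \eqref{eq:split}, and the limit is monotone.
Let $\cF=\cF_n^\alpha\subset\cA_n$ be given by Lemma~\ref{lem:stopping}.

If $t\in I_R$ and $B(x,t)\subset R\in\cC_F$, then
\[
A_t(f_i\sigma)(x)=\av{f_i}_RA_t\sigma(x)+\frac{\sigma(R)}{|B(x,t)|}D_{R,t}f_i(x).
\]
On $I_R$ the factor $\sigma(R)/|B(x,t)|$ is monotone and $O(m_F(x))$.
We apply \eqref{eq:product} to the first term.
To the second we apply \eqref{eq:split}, with one piece for each $R$, and then \eqref{eq:product}.
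This gives
\[
\cV_{\cC_F}(f_i\sigma)\lesssim\theta_F\,\Omega_{\cC_F}f_i.
\]
The sets $I_{\cC_F}(x)$ are consecutive pieces of $I_{\cA_n}(x)$.
Using \eqref{eq:split} with $s\leq r$, and Minkowski's inequality with $s\leq q$, we conclude that
\[
\|\cV_{\cA_n}(f_i\sigma)\|_{\ell^q_i}
\lesssim\Big(\sum_{F\in\cF}\theta_F^s\|\Omega_{\cC_F}f_i\|_{\ell^q_i}^s\Big)^{1/s}
\lesssim\Lambda\Big(\sum_{F\in\cF}\av{|f|}_F^s\theta_F^s\Big)^{1/s}.\qedhere
\]
\end{proof}

\section{Strong type bounds}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}, part~\ref{it:strong}]
The scalar-valued case is contained in the case $q=r$.
By \eqref{eq:sparse}, Fatou's lemma, and \eqref{eq:carleson} it suffices to show that
\begin{equation}\label{eq:goal}
\Big\|\Big(\sum_{F\in\cF}a_F^s\theta_F^s\Big)^{1/s}\Big\|_{L^p(w)}\lesssim K\Big(\sum_{F\in\cF}c_F\Big)^{1/p},\qquad c_F:=a_F^p\sigma(F),
\end{equation}
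for $a_F\geq0$, where $K=\fT$ if $p\leq s$ and $K=\fT+\fT^*$ if $p>s$.
For $p\leq s$ we estimate the $\ell^s$ norm by the $\ell^p$ norm and use \eqref{eq:theta-tau} and \eqref{eq:T}.

Suppose now that $\beta:=p/s>1$, so that $u=s\beta'$.
We use parallel stopping cubes, as is done for positive dyadic operators in \cite{LSU09,Hyt14}.
This requires functions that are constant on children.
Let $\tilde\tau_F$ equal $\tau_F$ on $E(F)$, $\inf_{F'}\tau_F$ on each child $F'$ of $F$, and $0$ outside $F$.
If $x,y\in F'$, then $|x-y|\leq\sqrt d\,\ell(F')$, $m_F(y)=m_F(x)$, and all radii in $I_{\cC_F}(y)$ are at least $\eta\ell(F')$.
So Lemma~\ref{lem:harnack} with $\nu=1_F\sigma$ gives $\theta_F(y)\lesssim\tau_F(x)$, and hence
\[
\theta_F\lesssim\tilde\tau_F\leq\tau_F.
\]

Put $\phi_F=a_F^s\tilde\tau_F^s$ and $\kappa_F=\sigma(F)^{-1}\int\tau_F^s\dif w$.
Condition \eqref{eq:T} gives
\begin{equation}\label{eq:use-T}
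\|\phi_F\|_{L^\beta(w)}\leq\fT^sc_F^{1/\beta}.
\end{equation}
If all cubes of $\cF'\subset\cF$ lie in $G\in\cF$, then H\"older's inequality, sparseness, and \eqref{eq:T*} give
\begin{equation}\label{eq:use-T*}
\begin{split}
\sum_{F\in\cF'}\int\phi_F\dif w
&\leq\Big(\sum_{F\in\cF'}c_F\Big)^{1/\beta}\Big(\sum_{F\in\cF'}\kappa_F^{\beta'}\sigma(F)\Big)^{1/\beta'}\\
&\leq2(\fT^*)^s\Big(\sum_{F\in\cF'}c_F\Big)^{1/\beta}w(G)^{1/\beta'}.
\end{split}
\end{equation}

Let $g\geq0$ with $\|g\|_{L^{\beta'}(w)}=1$.
Build $\cG\subset\cF$ by starting with the maximal cubes of $\cF$ and adding, for each $G\in\cG$, the maximal cubes $F\in\cF$ inside $G$ with $\av g^w_F>2\av g^w_G$.
This collection is $w$-sparse, so by \eqref{eq:carleson}
\begin{equation}\label{eq:G}
\Big(\sum_{G\in\cG}(\av g_G^w)^{\beta'}w(G)\Big)^{1/\beta'}\leq2\beta\leq2p.
\end{equation}
Let $\pi F$ be the smallest member of $\cG$ containing $F$, and set
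\[
g_F:=g1_{E(F)}+\sum_{F'\in\cG\text{ child of }F\text{ in }\cF}\av g^w_{F'}1_{F'}.
\]
The function $\phi_F$ is constant on the children of $F$, and $\av g^w_{F'}\leq2\av g^w_{\pi F}$ for the children $F'\notin\cG$.
Hence
\[
\sum_{F\in\cF}\int\phi_Fg\dif w\leq\sum_{F\in\cF}\int\phi_Fg_F\dif w+2\sum_{G\in\cG}\av g^w_G\sum_{F:\pi F=G}\int\phi_F\dif w.
\]
The sets $E(F)$ are disjoint and each cube is a child of at most one $F$, so \eqref{eq:G} implies $(\sum_F\|g_F\|_{L^{\beta'}(w)}^{\beta'})^{1/\beta'}\lesssim1$.
By \eqref{eq:use-T} and H\"older's inequality the first sum on the right is $O(\fT^s(\sum_Fc_F)^{1/\beta})$.
By \eqref{eq:use-T*}, H\"older's inequality, and \eqref{eq:G} the second is $O((\fT^*)^s(\sum_Fc_F)^{1/\beta})$.
Taking the supremum over $g$ proves \eqref{eq:goal}.
\end{proof}

\section{Necessity of the testing conditions}
For $s=r$ the right-hand side of \eqref{eq:sparse} is in turn dominated by variations of scalar functions.
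\begin{lemma}\label{lem:reverse}
Let $\cF$ be as in Lemma~\ref{lem:stopping}, let $a_F\geq0$, and let $\nu_\epsilon=\sum_{F\in\cF}\epsilon_Fa_F1_F\sigma$ with independent uniform random signs $\epsilon_F$.
Then
\[
\Big(\sum_{F\in\cF}a_F^r\theta_F(x)^r\Big)^{1/r}\lesssim_d\E\,\cV\nu_\epsilon(x)\quad\text{for all }x.
\]
\end{lemma}
\begin{proof}
We have $a_F1_F\sigma=\E(\epsilon_F\nu_\epsilon)$.
So for any non-overlapping intervals $[t_j,t_j']$ and any $F_j\in\cF$, Minkowski's inequality gives
\begin{equation}\label{eq:reverse}
\Big(\sum_ja_{F_j}^r|(A_{t_j}-A_{t_j'})(1_{F_j}\sigma)(x)|^r\Big)^{1/r}\leq\E\,\cV\nu_\epsilon(x).
\end{equation}
The sets $I_{\cC_F}(x)$ are consecutive, and on them $A_t\sigma(x)=A_t(1_F\sigma)(x)\lesssim m_F(x)$.
Thus \eqref{eq:reverse} controls the increments in $\cV_{\cC_F}\sigma(x)$, and only the terms $m_F(x)$ remain.

For each $F\ni x$ let $R_F\in\cC_F$ attain the maximum in $m_F(x)$.
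Put $t_F=\sqrt d\,\ell(R_F)$, $t_F'=2\sqrt d\,\ell(F)$, and $c=|B(0,\sqrt d)|^{-1}$.
Then
\[
A_{t_F}(1_F\sigma)(x)\geq c\,m_F(x),\qquad A_{t_F'}(1_F\sigma)(x)=\frac c{2^d}\frac{\sigma(F)}{|F|}\leq\frac c2m_F(x).
\]
If $x\in F'\subsetneq F$ with $F'\in\cF$, then $R_F\supsetneq F'$, so $t_F\geq t'_{F'}$.
Hence \eqref{eq:reverse} applies to the intervals $[t_F,t_F']$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}, part~\ref{it:strong}]
Clearly $\fT\leq\fN$, also in the scalar-valued case.
Let $p>s$ and $\fN<\infty$.

First we note that \eqref{eq:N} holds with $\ell^s$ in place of $\ell^q$ and with constant $O(\fN)$.
This is trivial if $q\leq r$.
If $q>r$, and in the scalar-valued case, apply \eqref{eq:sparse} to an $\ell^r$-valued function $f$ and then Lemma~\ref{lem:reverse} with $a_F=\av{|f|}_F$.
The claim follows from Fatou's lemma, because the scalar-valued estimate and \eqref{eq:carleson} give
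\[
\|\cV\nu_\epsilon\|_{L^p(w)}\leq\fN\Big\|\sum_Fa_F1_F\Big\|_{L^p(\sigma)}\lesssim\fN\|f\|_{L^p(\ell^r,\sigma)}.
\]

Fix a cube $R$, and let $\beta=p/s$ and $\kappa_Q=\sigma(Q)^{-1}\int\tau_Q^s\dif w$ as before.
These numbers are finite because $\fT<\infty$.
Let $\cF$ be any $\sigma$-sparse collection of dyadic subcubes of $R$.
H\"older's inequality on $R$, the $\ell^s$-valued estimate for $(a_F1_F)_{F\in\cF}$, and \eqref{eq:carleson} yield
\[
\sum_{F\in\cF}a_F^s\kappa_F\sigma(F)\lesssim\fN^s\Big(\sum_{F\in\cF}a_F^p\sigma(F)\Big)^{1/\beta}w(R)^{1/\beta'}.
\]
With the choice $a_F^p=\kappa_F^{\beta'}$ this becomes
\begin{equation}\label{eq:kappa}
\sum_{F\in\cF}\kappa_F^{\beta'}\sigma(F)\lesssim\fN^uw(R).
\end{equation}

Let $H=\max_Q1_Q\kappa_Q^{\beta'}$, where $Q$ ranges over a finite set of dyadic subcubes of $R$.
We have to show that $\int H\dif\sigma\lesssim\fN^uw(R)$.
The set $X_k=\{H>4^k\}$ is the disjoint union of the maximal cubes $Q$ with $\kappa_Q^{\beta'}>4^k$.
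Let $\cF_k$ consist of those among them for which $\sigma(Q\cap X_{k+1})\leq\sigma(Q)/2$.
Then
\[
\sigma(X_k)\leq\sum_{F\in\cF_k}\sigma(F)+2\sigma(X_{k+1}).
\]
The collections $\cF_k$ are pairwise disjoint.
Their union $\cF$ is $\sigma$-sparse, since a cube of $\cF_{k'}$ strictly inside a cube of $\cF_k$ has $k'>k$ and so lies in $X_{k+1}$.
Multiply the last display by $4^k$, sum over $k\in\Z$, and absorb the final term, whose sum is finite.
This gives
\[
\int H\dif\sigma\leq4\sum_k4^k\sigma(X_k)\leq8\sum_{F\in\cF}\kappa_F^{\beta'}\sigma(F),
\]
and \eqref{eq:kappa} shows that $\fT^*\lesssim\fN$.
\end{proof}

\section{Weak type $(1,1)$ bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}, part~\ref{it:weak}]
Let $\sigma$ be Lebesgue measure, so that $\theta_F\leq2\cdot1_F$.
By \eqref{eq:sparse}, Fatou's lemma, and scaling it is enough to prove that
\[
w\Big\{\sum_{F\in\cF}\av{|f|}_F^s1_F>1\Big\}\lesssim_q\int|f|\,Mw\dif x
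\]
for sparse $\cF$.
Since $s>1$, we can follow the treatment of sparse square functions in \cite{DLR16}.

A cube with $\av{|f|}_F>1$ satisfies $w(F)\leq\int_F|f|\,Mw\dif x$.
Summing over the maximal such cubes, we see that their union has $w$-measure at most $\int|f|\,Mw\dif x$.

Sort the remaining cubes with nonzero average into the collections
\[
\cF_m=\{F\in\cF:(2/3)^{m+1}<\av{|f|}_F\leq(2/3)^m\},\qquad m\geq0.
\]
For $F\in\cF_m$ let $E_m(F)$ be $F$ with all smaller cubes of $\cF_m$ removed.
By sparseness the removed part carries at most $(2/3)^m|F|/2\leq\frac34\int_F|f|$ of the integral of $|f|$.
Therefore
\[
\sum_{F\in\cF_m}\av{|f|}_F^sw(F)
\leq4\Big(\frac23\Big)^{m(s-1)}\sum_{F\in\cF_m}\frac{w(F)}{|F|}\int_{E_m(F)}|f|
\leq4\Big(\frac23\Big)^{m(s-1)}\int|f|\,Mw\dif x.
\]
We sum over $m$, using $s\geq\min(q,2)$, and apply Chebyshev's inequality.
\end{proof}

\appendix
\section{A Harnack inequality for $r$-variation}
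For positive measures the variation at large radii is stable under moving the center.
Similar comparisons for truncated singular integrals appear in \cite{MTX17,dFZ16}.
\begin{lemma}\label{lem:harnack}
Let $\nu\geq0$, $\delta>0$, $|x-y|\leq\delta$, and $0<c\leq1$. Then
\[
\|A_t\nu(y)\|_{V^r_{t\geq c\delta}}\lesssim_{c,d}\cV\nu(x).
\]
\end{lemma}
\begin{proof}
Rescale to $\delta=1$, and write $a_t=A_t\nu(x)$ and $a^*=\sup_ta_t$.
On $[c,2)$ the function $A_t\nu(y)$ is a product of two monotone functions, and by \eqref{eq:product} its variation norm there is $O_c(a_3)$.

For $t\in[n,n+1)$ with an integer $n\geq2$ we have $B(x,n-1)\subset B(y,t)\subset B(x,n+2)$, and
\[
A_t\nu(y)-a_{n-1}=a_{n-1}\Big(\frac{(n-1)^d}{t^d}-1\Big)+\frac{\nu(B(y,t)\setminus B(x,n-1))}{|B(y,t)|}.
\]
The first term on the right is monotone and $O(a^*/n)$.
The second is a product of two monotone functions, so its variation norm on $[n,n+1)$ is at most a constant times
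\[
n^{-d}\nu(B(x,n+2)\setminus B(x,n-1))\lesssim|a_{n+2}-a_{n-1}|+a^*/n.
\]
By \eqref{eq:split},
\[
\|A_t\nu(y)\|_{V^r_{t\geq2}}\lesssim\|a_n\|_{V^r_{n\geq1}}+\Big(\sum_{n\geq2}\big(|a_{n+2}-a_{n-1}|+a^*/n\big)^r\Big)^{1/r}.
\]
Splitting the sum into residue classes modulo $3$ shows that this is $O(\cV\nu(x))$.
\end{proof}

\section{Two examples}\label{sec:examples}
In both examples $d=1$.
\begin{proposition}
For every $p>s$ there are $\sigma,w$ with $\fT<\infty$ and $\fN=\infty$.
\end{proposition}
\begin{proof}
Take $w=\delta_0$ and $\sigma=\sum_{n\geq0}2^{np'}\delta_{2^n}$.
Since $\cV\delta_y(0)\lesssim1/|y|$, we have
\[
\cV(1_Q\sigma)(0)\lesssim\sum_{2^n\in Q}2^{np'/p}\lesssim\sigma(Q)^{1/p},
\]
so $\fT<\infty$.
The disjointly supported functions $f_n=2^{-np'/p}1_{\{2^n\}}$ are normalized in $L^p(\sigma)$.
The only discontinuity of $t\mapsto A_t(f_n\sigma)(0)$ is a jump of size $1/2$ at $t=2^n$.
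Testing \eqref{eq:N} on the scalar function $\sum_{n<N}f_n$ and on the sequence $(f_n)_{n<N}$ gives $\fN\geq\frac12N^{1/s-1/p}$ for every $N$.
\end{proof}

\begin{proposition}
For every $1<p<\infty$ and $2<r<\infty$ there are finite measures $\sigma,w$ such that $f\mapsto\sup_tA_t(|f|\sigma)$ is bounded from $L^p(\sigma)$ to $L^p(w)$, but $\fT=\infty$.
\end{proposition}
\begin{proof}
Let $\sigma$ be the probability measure on the middle thirds Cantor set under which each interval $I$ of the construction passes $1/3$ of its mass to its left child and $2/3$ to its right child.
The density $\varrho_I=\sigma(I)/|I|\geq1$ is unchanged by a step to the left and is doubled by a step to the right.
For $k\geq2$ let $\mathcal I_k$ consist of the maximal intervals whose last $k$ steps were to the left.
They are disjoint and have total mass $1$.
With $x_I$ the midpoint of $I$, put
\[
w_k=\sum_{I\in\mathcal I_k}\sigma(I)\varrho_I^{-p}\delta_{x_I}.
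\]

The ball $B(x_I,t)$ has measure zero for $t<|I|/6$.
For all other $t$ its intersection with the Cantor set lies in a construction interval $I'\supset I$ with $|I'|\leq6t$.
Since $\varrho_{I'}\leq\varrho_I$, it follows that
\[
\sup_tA_t(|f|\sigma)(x_I)\leq3\varrho_I\max_{I'\supset I}\av{|f|}_{I'}.
\]
By Doob's inequality the maximal operator has norm at most $3p'$ from $L^p(\sigma)$ to $L^p(w_k)$.

Now let $I\in\mathcal I_k$, $1\leq j<k$, and $t=3^j|I|$.
The balls $B(x_I,t)$ and $B(x_I,3t/2)$ both contain the $j$-th ancestor of $I$ and no other part of the Cantor set.
Thus $A_t\sigma(x_I)=\varrho_I/2$ and $A_{3t/2}\sigma(x_I)=\varrho_I/3$, and hence
\[
\int(\cV\sigma)^p\dif w_k\geq6^{-p}(k-1)^{p/r}.
\]
It remains to take $w=\sum_k\gamma_kw_k$ with $\gamma_k\geq0$, $\sum_k\gamma_k<\infty$, and $\sum_k\gamma_kk^{p/r}=\infty$.
\end{proof}

\end{document}
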